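# A Fourier-free proof of the Bourgain–Chang bilinear estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bourgain and Chang proved that the average $\mathbb E_y f(x+y)g(x+y^2)$ on $\mathbb F_p$ is within $O(p^{-1/10}\|f\|_2\|g\|_2)$ of $\mathbb Ef\,\mathbb Eg$ in $L^2$. We give a one-page proof, with the factor $2p^{-1/8}$, that uses only changes of variables and the Cauchy–Schwarz inequality. It involves no characters or exponential sums and quotes no results. Replacing its last step by one application of Weil's bound gives a short proof of the best known exponent, $1/4$, which is due to Lewko.

## 1. Introduction

Let $\mathbb F$ be a finite field with $q$ elements. The symbol $\mathbb E$ denotes an average in which each variable runs over all of $\mathbb F$. For $f,g:\mathbb F\to\mathbb C$ put
$$
\|f\|=\big(\mathbb E_x|f(x)|^2\big)^{1/2},\qquad
\mathcal A(f,g)(x)=\mathbb E_y\, f(x+y)\,g(x+y^2).
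$$
The main theorem of Bourgain and Chang [BC, Theorem 1.1] states that, for $q$ prime,
$$
\|\mathcal A(f,g)-\mathbb Ef\,\mathbb Eg\|\le Cq^{-\delta}\,\|f\|\,\|g\| \tag{1}
$$
with $\delta=1/10$ and an absolute constant $C$.

### Previous proofs

| Source | $\delta$ | Tools besides Cauchy–Schwarz |
|---|---|---|
| Bourgain–Chang [BC] | $1/10$ | Fourier expansion, evaluation of Gauss sums, a level-set decomposition, the Weil–Bombieri bound |
| Peluse [P1] | $1/16$ | Dimension bounds for varieties, character sums over varieties |
| Dong–Li–Sawin [DLS] | $1/8$ | Fourier expansion, evaluation of Gauss sums, $TT^*$, a second Gauss sum |
| Kavrut–Wu [KW] | $3/16$ | Fourier expansion, Gauss sums, Katz's multivariate estimates |
| Lewko [L] | $1/4$ | The steps of [DLS], evaluation of the second Gauss sum, reduction to a multiplicative convolution, Weil's bound |

The papers [P1] and [DLS] also treat general pairs of polynomials. The entry for [DLS] lists only what they need for the pair $(y,y^2)$. That special case is the simplest earlier proof of the Bourgain–Chang theorem that I know. Peluse's degree-lowering method, explained in [P2, §3.1], gives a power saving for bounded functions, which is a weaker statement than (1).

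### What is new

We give new proofs of the following two statements.

**Theorem 1.** *If $q$ is odd, then for all $f,g:\mathbb F\to\mathbb C$,*
$$
\|\mathcal A(f,g)-\mathbb Ef\,\mathbb Eg\|\le 2q^{-1/8}\,\|f\|\,\|g\|.
$$

The inequality also holds for $q=2$. There $y^2=y$, so the left side equals $|\mathbb E[f\cdot(g-\mathbb Eg)]|\le\|f\|\|g\|$. Thus we obtain the Bourgain–Chang theorem for every prime, with a better exponent.

**Theorem 2.** *If $q$ is odd, the factor $2q^{-1/8}$ in Theorem 1 can be replaced by $\sqrt5\,q^{-1/4}$.*

The exponents are those of [DLS] and [L]; the contribution is the simplicity of the proofs. As far as I know, Section 2 is the first proof of the Bourgain–Chang theorem that uses neither Fourier analysis nor exponential sums.

The idea is to expand $\|\mathcal A(f,g)\|^2$ and index the terms by the *gap between the two arguments of $g$*. Terms with different gaps turn out to be almost orthogonal, by the elementary estimate for the two-point pattern $x,\ x+y^2$.

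## 2. Proof of Theorem 1

We begin with the two-point estimate. It is a standard finite-field form of the Furstenberg–Sárközy theorem.

**Lemma.** *Let $Q(z)=\alpha z^2+\beta z$ with $(\alpha,\beta)\ne(0,0)$, and let $\varphi,\theta:\mathbb F\to\mathbb C$ with $\mathbb E\varphi=0$. Then*
$$
\big|\mathbb E_{u,z}\,\varphi(u+Q(z))\,\overline{\theta(u)}\big|\le q^{-1/2}\|\varphi\|\,\|\theta\|.
$$

*Proof.* Put $\Phi(u)=\mathbb E_z\varphi(u+Q(z))$. If $\alpha=0$, then $\Phi=0$. Otherwise, since $Q(z+k)-Q(z)=2\alpha kz+Q(k)$,
$$
\|\Phi\|^2=\mathbb E_{k,u,z}\,\varphi\big(u+2\alpha kz+Q(k)\big)\,\overline{\varphi(u)}=q^{-1}\|\varphi\|^2,
$$
because the average over $z$ vanishes unless $k=0$. Now apply Cauchy–Schwarz. ∎

Since $\mathcal A(f,1)=\mathbb Ef$, we have $\mathcal A(f,g)-\mathbb Ef\,\mathbb Eg=\mathcal A(f,g-\mathbb Eg)$. Also $\|g-\mathbb Eg\|\le\|g\|$. So we may assume
$$
\mathbb Eg=0,\qquad \|f\|=\|g\|=1,
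$$
and we must bound the norm of $F=\mathcal A(f,g)$. For $a\in\mathbb F$ define
$$
f_a(u)=f(u+a)\overline{f(u-a)},\qquad g_a(u)=g(u+a)\overline{g(u-a)},\qquad G_a=g_a-\mathbb E_u g_a(u).
$$
The map $(u,a)\mapsto(u+a,u-a)$ is a bijection of $\mathbb F^2$. Hence
$$
\mathbb E_{a,u}\,g_a(u)=|\mathbb Eg|^2=0,\qquad
\mathbb E_a\|f_a\|^2=1,\qquad
\mathbb E_a\|G_a\|^2\le\mathbb E_a\|g_a\|^2=1. \tag{2}
$$

**Step 1: expand the square.** In
$$
\|F\|^2=\mathbb E_{x,y,y'}\,f(x+y)\overline{f(x+y')}\,g(x+y^2)\overline{g(x+y'^2)}
$$
make the bijective substitution $y=t+h$, $y'=t-h$, $x=u-t-h^2$. The arguments of $f$ become $u-h^2\pm h$, and those of $g$ become $u+t^2-t\pm2th$. Therefore
$$
\|F\|^2=\mathbb E_{u,h}\,f_h(u-h^2)\,K(u,h),\qquad\text{where}\quad K(u,h)=\mathbb E_t\,g_{2th}(u+t^2-t).
$$
The polynomial $t^2-t$ takes each value at most twice, so $0\le K(u,0)\le2$. Thus the terms with $h=0$ contribute at most $2/q$. Applying Cauchy–Schwarz and (2) to the other terms gives
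$$
\|F\|^2\le \frac2q+N,\qquad\text{where}\quad N^2=\frac1{q^2}\sum_u\sum_{h\ne0}|K(u,h)|^2. \tag{3}
$$

**Step 2: change variables.** For $h\ne0$, put $z=1/(2h)$ and substitute $t=az$. Then $2th=a$, so
$$
K(u,h)=\mathbb E_a\,g_a(u+a^2z^2-az)=\mathbb E_a\,G_a(u+a^2z^2-az). \tag{4}
$$
The second equality uses the first identity in (2).

**Step 3: apply the lemma.** As $h$ runs over $\mathbb F\setminus\{0\}$, so does $z$. Add the nonnegative terms with $z=0$, expand the square, and translate $u$:
$$
\begin{aligned}
N^2&\le\mathbb E_{u,z}\big|\mathbb E_a\,G_a(u+a^2z^2-az)\big|^2\\
&=\mathbb E_{a,b}\Big[\mathbb E_{u,z}\,G_a\big(u+(a^2-b^2)z^2-(a-b)z\big)\,\overline{G_b(u)}\Big].
\end{aligned}
$$
If $a=b$, the bracket equals $\|G_a\|^2$. If $a\ne b$, the lemma bounds its modulus by $q^{-1/2}\|G_a\|\|G_b\|$. So, by (2),
$$
N^2\le q^{-1}\,\mathbb E_a\|G_a\|^2+q^{-1/2}\big(\mathbb E_a\|G_a\|\big)^2\le 2q^{-1/2}.
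$$
Now (3) gives $\|F\|^2\le 2q^{-1}+\sqrt2\,q^{-1/4}\le4q^{-1/4}$. This proves Theorem 1. ∎

## 3. Proof of Theorem 2

This section is not needed for the Bourgain–Chang theorem. It uses one classical result.

**Weil's bound.** *Let $q$ be odd, let $\psi$ be a nontrivial additive character of $\mathbb F$, and let $\chi$ be any character of $\mathbb F^\times$. Then*
$$
\Big|\sum_{t\ne0}\chi(t)\,\psi(t^2-t)\Big|\le2\sqrt q. \tag{5}
$$

For nontrivial $\chi$, see [W] or [S, Chapter II, Theorem 2G]. For trivial $\chi$, the sum is a quadratic Gauss sum with one term removed, so its modulus is at most $\sqrt q+1$.

Keep the notation and normalization of Section 2. Give each point of the abelian group $\Gamma=(\mathbb F,+)\times\mathbb F^\times$ mass $q^{-2}$, and let $\|\cdot\|_\Gamma$ be the resulting $L^2$ norm. Then $N=\|K\|_\Gamma$. By (2), the function $G(u,a)=G_a(u)$ satisfies $\|G\|_\Gamma\le1$.

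By (4), for $h\neq0$ we have $K(u,h)=\mathbb E_t\,G_{2th}(u+t^2-t)$. Separating the term $t=0$ gives
$$
K(u,h)=q^{-1}G_0(u)+(TG)(u,h),\qquad\text{where}\quad (TH)(u,h)=\frac1q\sum_{t\ne0}H(u+t^2-t,\,2th).
$$
By (2), $\|G_0\|^2\le q$. So the first term has norm at most $q^{-1/2}$.

The operator $T$ is a convolution on $\Gamma$. The characters $\psi(u)\chi(h)$ form an orthogonal basis of eigenfunctions, with eigenvalues
$$
\frac{\chi(2)}q\sum_{t\ne0}\chi(t)\,\psi(t^2-t).
$$
Each $G_a$ has mean zero, so only nontrivial $\psi$ occur in the expansion of $G$. By (5), $\|TG\|_\Gamma\le2q^{-1/2}$.

Thus $N\le3q^{-1/2}$, and (3) gives $\|F\|^2\le 2q^{-1}+3q^{-1/2}\le5q^{-1/2}$. ∎

## 4. Remarks

**The quadratic Roth theorem.** The deduction in [BC] now gives a Fourier-free proof of this result too. Let $q$ be odd and let $B\subset\mathbb F$ have density $\rho\ge4q^{-1/12}$. By Theorem 1 and Cauchy–Schwarz,
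$$
\mathbb E_{x,y}\,1_B(x)1_B(x+y)1_B(x+y^2)\ge\rho^3-2q^{-1/8}\rho^{3/2}\ge\tfrac34\rho^3.
$$
The terms with $y=0$ contribute $\rho/q\le\rho^3/16$. So there are at least $\frac12\rho^3q^2$ pairs $(x,y)$ with $y\ne0$ and $x,\,x+y,\,x+y^2\in B$.

**Optimality over general fields.** Suppose $q=r^2$, and let $f=g$ be the indicator function of the subfield of order $r$. Then $\|f\|\|g\|=1/r$ and $\mathbb Ef\,\mathbb Eg=1/r^2$, while $\mathcal A(f,g)=1/r$ on the subfield. The left side of (1) is therefore at least $(1-1/r)\,q^{-1/4}\|f\|\|g\|$. So the exponent in Theorem 2 cannot be improved uniformly over finite fields of odd order. This example says nothing about the best exponent for prime fields.

**Relation to the earlier arguments.** Expanding the square and removing $f$ by Cauchy–Schwarz is also how Peluse begins [P1, §2]. She then applies Cauchy–Schwarz again and reaches a two-point average over a variety in eight variables. Here the substitution (4) leads directly to two-point averages along a quadratic in one variable.

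The split into diagonal and off-diagonal terms in Step 3 is the usual $TT^*$ argument, which [DLS] apply on the Fourier side. There one needs the exact phase of the Gauss sum in order to find cancellation in a sum of products of four Gauss sums. Here the Fourier expansion, the evaluation of Gauss sums and the fourfold correlation sum all disappear. The only cancellation used in Section 2 is that a nonconstant affine map permutes $\mathbb F$.

The idea of reaching the exponent $1/4$ through a multiplicative convolution comes from Lewko's paper [L], where it is credited to a suggestion of ChatGPT 5.5. In [L] the convolution emerges after a Fourier expansion, a $TT^*$ step, two Gauss sum evaluations and a conjugation of the kernel. Section 3 shows that a convolution is already present in the first expansion of $\|F\|^2$.
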